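\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\brnr}{\mathrm{Br}_{\mathrm{nr}}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ssu}{\mathrm{ssu}}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\uu}{\mathrm{u}}

\title{Arithmetic of homogeneous spaces: reduction to finite stabilizers by a norm argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
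A theorem of Demarche and Lucchini Arteche reduces many questions on homogeneous spaces of connected linear groups to the case where the group is $\SL_n$ and the stabilizers are finite. We give a short proof of this theorem in its full generality. It uses no gerbes, no $2$-cohomology, and neither the no-name lemma nor Ono's lemma. The finite group is read off from the stabilizer of a single rational map to a torus, which is obtained from Hilbert's Theorem 90 by taking a norm.

\textbf{Keywords:} homogeneous spaces, finite stabilizers, Hasse principle, Brauer--Manin obstruction.

\textbf{Classification (MSC 2020):} 14M17, 14G12, 11E72.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth, geometrically integral variety over a number field $k$, and let $X(k_\Omega)$ be the product of the spaces $X(k_v)$ over all places $v$ of $k$. The Hasse principle and weak approximation, taken together, ask for the equality
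\begin{equation}\label{WA}
\overline{X(k)}=X(k_\Omega).\tag{HP+WA}
\end{equation}
Global reciprocity confines the left-hand side to the Brauer--Manin set $X(k_\Omega)^{\Br}$ (see Section \ref{sec BM}), so in general the most one can hope for is
\begin{equation}\label{BM}
\overline{X(k)}=X(k_\Omega)^{\Br}.\tag{BM}
\end{equation}

Suppose that $X$ is a homogeneous space of a connected linear group $G$. Then \eqref{WA} can fail, but a conjecture of Colliot-Th\'el\`ene predicts \eqref{BM}. Borovoi \cite{Bor96} proved this for connected stabilizers, extending work of Sansuc on torsors. For $G=\SL_n$, finite supersolvable stabilizers were treated by Harpaz and Wittenberg \cite{HW}, and finite solvable ones in a recent preprint of Demeio \cite{Dem}. The special role of finite stabilizers is explained by the following result of Demarche and Lucchini Arteche \cite{DLA}.

\begin{thm}[Consequence of Theorem \ref{main thm}]\label{thm BM}
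Assume that \eqref{BM} holds for all homogeneous spaces of the groups $\SL_{n,k}$ with finite geometric stabilizers. Then it holds for all homogeneous spaces of connected linear $k$-groups.
\end{thm}

Their main theorem \cite[Th.~5.2]{DLA}, which is Theorem \ref{main thm} below, is more general and more precise. It applies to any ``good'' property over any field of characteristic $0$, and it describes the finite group that occurs. It is one of the ingredients in the proof of Conjecture (E) on zero-cycles for homogeneous spaces \cite{HW}. The case of weak approximation, where a rational point is available, had been settled by Lucchini Arteche \cite{LA}.

\medskip

The aim of this note is to give a simpler proof of that theorem. The only earlier proof known to us is the original one. It attaches a gerbe to $X$, embeds arbitrary algebraic gerbes in $\SL_n$, and extends the no-name lemma and Ono's lemma to gerbes. The main difficulty is to remove the torus $\bar T=\bar H^\tor$ from the geometric stabilizer $\bar H$. In \cite{DLA} the stabilizer is first enlarged by a semidirect product, until its torus is isogenous to a quasi-trivial one. A finite subgerbe is then extracted from a class in $H^2$, and the generic fibre of the resulting fibration is shown to be rational.

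We replace all of this by one construction. The space $X$ defines an extension $E$ of the Galois group by $\bar H$, which acts on $\bar G$ and on $\bar T$. Hilbert's Theorem 90 provides an $\bar H^\circ$-equivariant rational map $\bar G\dashrightarrow\bar T$. Up to constants, this map has finitely many conjugates under $E$. Let $\Phi$ be their product. Then \emph{the stabilizer of $\Phi$ in $E$ defines a homogeneous space $X_1\to X$ whose stabilizers have no toric part, and the equation $\Phi=1$ cuts out a rational section of $X_1\to X$.} After that, only a finite group has to be embedded in $\SL_n$, and permutation matrices suffice.

Several ideas come from earlier work. Replacing a torus by a torsion subgroup, by means of Hilbert 90 and a norm, is the method of Chernousov, Gille and Reichstein for reducing the structure group of torsors (\cite{CGR06}, \cite[Prop.~3.1]{CGR08}); see also Scavia \cite[Th.~1.1]{Sca}. Linh and Wang \cite[Lem.~2.3]{LW} deduce from \cite{CGR06} that, over an algebraically closed field, $G/F\to G/H$ has a rational section for some finite $F\subset H$. These results concern groups defined over the base field, which $\bar H$ need not be. Obtaining a subgroup as the stabilizer of an average is modelled on a classical proof of the abelian case of the Schur--Zassenhaus theorem (see \cite[\S3.3]{KS}). Finally, the auxiliary fibration in Step 2 of our proof goes back to Borovoi \cite{Bor96}, and is also the first step of \cite{LA} and \cite{DLA}. No result of \cite{LA} or \cite{DLA} is used below.

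\medskip

Section \ref{sec prel} fixes notation and lists the textbook facts on which the proof rests. Section \ref{sec ext} describes homogeneous spaces by means of subgroups of a semidirect product. Section \ref{sec norm} contains the construction of $\Phi$. The main theorem is stated and proved in Section \ref{sec main}.

\section{Preliminaries}\label{sec prel}

Throughout, $K$ is a field of characteristic $0$, with algebraic closure $\bar K$. For a finite extension $L\subset\bar K$ of $K$ we put $\Gamma_L=\mathrm{Gal}(\bar K/L)$. Varieties are smooth and geometrically integral, and algebraic groups are linear. A bar indicates an object over $\bar K$, which need not come from $K$. We identify $\bar K$-groups with their groups of $\bar K$-points, and we describe semilinear automorphisms by their effect on $\bar K$-points. A \emph{homogeneous space} is a $K$-variety with a right action of a connected $K$-group that is transitive on $\bar K$-points.

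For an algebraic group $G$ we use the customary notation:
\begin{itemize}
\item $G^\circ$ is the identity component, and $G^\f=G/G^\circ$;
\item $G^\uu$ is the unipotent radical, and $G^\red=G^\circ/G^\uu$;
\item $G^\sss$ is the derived group of $G^\red$, and $G^\tor$ is the torus $G^\red/G^\sss$;
\item $G^\ssu$ is the kernel of $G^\circ\to G^\tor$.
\end{itemize}
Over $\bar K$, the group $G^\ssu$ is the intersection of the kernels of the characters of $G^\circ$. It is connected and has no nontrivial character. Hence $(G^\ssu)^\ssu=G^\ssu$, and $H\subset G$ implies $H^\ssu\subset G^\ssu$.

\subsection{Descent and Hilbert's Theorem 90}\label{sec tools}

Besides the basic theory of linear groups and their quotients \cite{Borel}, the proof of the main theorem uses two facts.

\paragraph{Galois descent.} Let $L/K$ be a finite Galois extension. A quasi-projective $L$-variety with a semilinear action of $\mathrm{Gal}(L/K)$ comes from a unique $K$-variety. Equivariant morphisms and stable subschemes descend as well (see \cite[\S6.2, Ex.~B]{BLR}).

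\paragraph{Hilbert 90.} Let $S$ be $\SL_{n,K}$ or a quasi-trivial torus, that is, a product of tori $R_{L/K}\mathbb G_{\mathrm m}$. Then $S$ is $K$-rational, and $H^1(K',S)=1$ for every field $K'\supset K$. Thus an $S$-torsor $Y\to X$ over a variety is trivial over a dense open subset, and $Y$ is stably birational to $X$.

\subsection{The Brauer--Manin set}\label{sec BM}

This subsection serves only to deduce Theorem \ref{thm BM} from the main theorem; see \cite{CTS} for details. The unramified Brauer group $\brnr X$ of a variety $X$ over a number field $k$ is the Brauer group of a smooth compactification. It is contravariant in $X$ and is a stable birational invariant. One puts
\[X(k_\Omega)^{\Br}=\Bigl\{(x_v)\in X(k_\Omega):\ \sum_v\mathrm{inv}_v\,\alpha(x_v)=0\ \text{ for all }\alpha\in\brnr X\Bigr\}.\]
This set contains $X(k)$ and is functorial in $X$. For each $\alpha$, the sum is a locally constant function for the product topology. If $X$ is birational to a homogeneous space, it is geometrically unirational, so $\brnr X$ is finite modulo the image of $\Br\,k$ \cite[\S14.1]{CTS}. In that case $X(k_\Omega)^{\Br}$ is open and closed in $X(k_\Omega)$.

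\section{Extensions and homogeneous spaces}\label{sec ext}

The results of this section are formal. The dictionary goes back to Springer \cite{Spr} (see also \cite[\S5]{FSS}), and is an elementary counterpart of \cite[Prop.~3.2]{DLA}.

\subsection{Admissible subgroups}

Let $G$ be a connected $K$-group. We write the elements of $G(\bar K)\rtimes\Gamma_K$ as $a\sigma$, with $a\in G(\bar K)$ and $\sigma\in\Gamma_K$. With $G(\bar K)$ discrete, this is a topological group, in which a subgroup is open if and only if it contains some $\Gamma_L$. It acts semilinearly on the variety $\bar G$ by
\[(a\sigma)*g=a\,\sigma(g).\]
A homomorphism $f\colon G\to G'$ of $K$-groups extends to the semidirect products by $f(a\sigma)=f(a)\sigma$.

\begin{defi}
A subgroup $E\subset G(\bar K)\rtimes\Gamma_K$ is \emph{admissible} if it is open, it surjects onto $\Gamma_K$, and $\bar H=E\cap G(\bar K)$ is Zariski closed. We call $\bar H$ the \emph{kernel} of $E$.
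\end{defi}

An admissible $E$ acts on $\bar H$ by conjugation, through the semilinear group automorphisms $h\mapsto a\sigma(h)a^{-1}$. These preserve $\bar H^\circ$ and $\bar H^\ssu$, which are therefore normal in $E$. If $\Gamma_L\subset E$, then $\bar H$, $\bar H^\circ$ and $\bar H^\ssu$ are defined over $L$, and
\begin{equation}\label{index}
[E:\bar H^\circ\Gamma_L]=|\bar H^\f|\cdot[L:K]<\infty .
\end{equation}

\begin{pro}\label{prop dict}
\begin{itemize}
\item[(a)] Let $E$ be admissible with kernel $\bar H$. The action of $E/\bar H=\Gamma_K$ on $\bar H\backslash\bar G$ induced by $*$ defines a $K$-form $X_E$ of $\bar H\backslash\bar G$, which is a homogeneous space of $G$.
\item[(b)] Let $f\colon G\to G'$ be a homomorphism of connected $K$-groups, and let $E$, $E'$ be admissible with $f(E)\subset E'$. Then $f$ induces an equivariant $K$-morphism $X_E\to X_{E'}$.
\item[(c)] Let $X$ be a homogeneous space of $G$, and let $x\in X(\bar K)$ have stabilizer $\bar H$. Then $X\simeq X_E$ for an admissible $E$ with kernel $\bar H$.
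\end{itemize}
\end{pro}

\begin{proof}
(a) Choose $L/K$ finite Galois with $\Gamma_L\subset E$, and let $H_L\subset G_L$ be the $L$-form of $\bar H$. The subgroup $\Gamma_L$ acts on $\bar H\backslash\bar G$ through the $L$-structure given by the quasi-projective variety $H_L\backslash G_L$. Hence $\Gamma_K/\Gamma_L$ acts semilinearly on $H_L\backslash G_L$, and Galois descent yields $X_E$. The right action of $\bar G$ descends because $(a\sigma)*(gg')=((a\sigma)*g)\,\sigma(g')$.

(b) The map induced by $f$ on cosets is $\Gamma_K$-equivariant, since $f(e*g)=f(e)*f(g)$.

(c) The set $E=\{a\sigma:\ \sigma(x)=x\cdot a\}$ is a subgroup with kernel $\bar H$. It surjects onto $\Gamma_K$ by transitivity, and it contains $\Gamma_L$ if $x\in X(L)$. For $a\sigma\in E$ we have $\sigma(x\cdot g)=x\cdot((a\sigma)*g)$. So the isomorphism $\bar H\backslash\bar G\to\bar X$ given by $g\mapsto x\cdot g$ is $\Gamma_K$-equivariant.
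\end{proof}

\begin{cor}\label{cor fibres}
Let $f\colon G\to G'$ be a surjective homomorphism with kernel $N$, and let $E$ be admissible with kernel $\bar H$. Then $f(E)$ is admissible with kernel $f(\bar H)$, and $X_E\to X_{f(E)}$ is surjective. Its fibres are homogeneous under $N$, with geometric stabilizers isomorphic to $\bar H\cap\bar N$. If $\bar H\cap\bar N=1$, it is an $N$-torsor.
\end{cor}

\begin{proof}
The assertion on $f(E)$ is immediate, and the others can be checked over algebraically closed fields. There the morphism is the smooth surjection $\bar H\backslash\bar G\to\bar H\bar N\backslash\bar G$. The fibre through the point $\bar Hg$ is its $\bar N$-orbit, and the stabilizer of that point in $\bar N$ is $g^{-1}(\bar H\cap\bar N)g$.
\end{proof}

\subsection{Representing the group of components in $\SL_n$}

The next lemma is all that we need in the way of embeddings into $\SL_n$. Homogeneous spaces are attached to finite embedding problems in a similar way in \cite[\S9]{PS}.

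\begin{lem}\label{lem rep}
Let $E$ be admissible with kernel $\bar H$. For some $n$, there is a homomorphism $\rho\colon E\to\SL_n(K)$ with open kernel such that $\bar H\cap\ker\rho=\bar H^\circ$.
\end{lem}

\begin{proof}
Choose $\Gamma_L\subset E$. Let $\rho_0$ be the permutation representation of $E$ on the set $E/\bar H^\circ\Gamma_L$, which is finite by \eqref{index}. Put $\rho=\rho_0\oplus(\det\rho_0)^{-1}$. Its kernel is the intersection of the finitely many conjugates of the open subgroup $\bar H^\circ\Gamma_L$. It is therefore open and contains the normal subgroup $\bar H^\circ$. Finally, $\bar H\cap\bar H^\circ\Gamma_L=\bar H^\circ$.
\end{proof}

\section{The norm of a rational map to a torus}\label{sec norm}

The following proposition removes the toric part of the stabilizer. It is the heart of the proof.

\begin{pro}\label{prop norm}
Let $G$ be a connected $K$-group and let $E\subset G(\bar K)\rtimes\Gamma_K$ be admissible with kernel $\bar H$. There is an admissible subgroup $E_1\subset E$, with kernel $\bar H_1$, such that:
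\begin{itemize}
\item[(a)] $\bar H_1^\circ=\bar H^\ssu$ and $\bar H=\bar H_1\bar H^\circ$;
\item[(b)] the morphism $p\colon X_{E_1}\to X_E$ has a section over a dense open subset of $X_E$.
\end{itemize}
\end{pro}

\begin{proof}
Put $\bar T=\bar H^\tor$ and let $\pi\colon\bar H^\circ\to\bar T$ be the projection. Conjugation gives a semilinear action of $E$ on $\bar T$, namely ${}^e\pi(h)=\pi(ehe^{-1})$, in which $\bar H^\circ$ acts trivially. Let $M$ be the abelian group of rational maps $\bar G\dashrightarrow\bar T$ over $\bar K$, under pointwise multiplication. The group $E$ acts on $M$ by group automorphisms:
\[({}^e\varphi)(g)={}^e\bigl(\varphi(e^{-1}*g)\bigr).\]
The two semilinearities cancel, so ${}^e\varphi$ is again a rational map over $\bar K$. The subgroup $\bar T\subset M$ of constant maps is stable. A subgroup $\Gamma_L\subset E$ acts on $M$ by the usual Galois action for the $L$-forms of $\bar G$ and $\bar T$. A rational map is defined over a finite extension of $L$, so \emph{every element of $M$ has an open stabilizer in $E$}.

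Say that $\varphi\in M$ has \emph{weight} $m$ if $\varphi(hg)=\pi(h)^m\varphi(g)$ for all $h\in\bar H^\circ$. Equivalently,
\[{}^h\varphi=\pi(h)^{-m}\varphi\qquad\text{for all }h\in\bar H^\circ.\]
Weights add under multiplication. They are preserved by $E$, because
\[{}^h({}^e\varphi)={}^e\bigl({}^{e^{-1}he}\varphi\bigr)={}^e\bigl(\pi(e^{-1}he)^{-m}\varphi\bigr)=\pi(h)^{-m}\;{}^e\varphi .\]

\paragraph{The norm.}
The morphism $\bar H^\ssu\backslash\bar G\to\bar H^\circ\backslash\bar G$ is a torsor under the split torus $\bar T$, acting by left translation. By Hilbert 90 it is trivial over a dense open subset. A trivialization gives a $\bar T$-equivariant rational map $\bar H^\ssu\backslash\bar G\dashrightarrow\bar T$, hence an element $\varphi\in M$ of weight $1$.

The class of $\varphi$ in $M/\bar T$ is fixed by $\bar H^\circ$ and by some $\Gamma_L$. By \eqref{index}, its $E$-orbit is finite. Let ${}^{e_1}\varphi,\dots,{}^{e_d}\varphi$ represent the $d$ elements of this orbit, and put
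\[\Phi={}^{e_1}\varphi\cdots{}^{e_d}\varphi .\]
Then $\Phi$ has weight $d\geq1$, and its class in $M/\bar T$ is fixed by $E$.

\paragraph{The subgroup.}
Let $E_1$ be the stabilizer of $\Phi$ in $E$, an open subgroup, and let $\bar H_1=E_1\cap\bar H$. The group $E$ acts on the coset $\bar T\Phi$, and $h\in\bar H^\circ$ acts on it as multiplication by $\pi(h)^{-d}$. As $\bar T$ is divisible, $\bar H^\circ$ is already transitive on this coset. Therefore
\begin{equation}\label{frattini}
E=\bar H^\circ E_1=E_1\bar H^\circ\qquad\text{and}\qquad\bar H_1\cap\bar H^\circ=\pi^{-1}(\bar T[d]),
\end{equation}
where $\bar T[d]$ is the finite group of $d$-torsion points. The first relation shows that $E_1$ surjects onto $\Gamma_K$ and that $\bar H=\bar H_1\bar H^\circ$. The second shows that $\bar H_1$ contains $\bar H^\ssu$ with finite index. So $\bar H_1$ is closed, with identity component $\bar H^\ssu$. Thus $E_1$ is admissible and satisfies (a).

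\paragraph{The section.}
Let $U\subset\bar G$ be the domain of definition of $\Phi$. It is stable under $E$, since each ${}^e\Phi$ is a constant multiple of $\Phi$. Hence $U$ is the preimage of $\bar V$ for a dense open subset $V\subset X_E$. The closed subset
\[\Sigma=\{g\in U:\ \Phi(g)=1\}\]
of $U$ is stable under $E_1$, since $\Phi(e*g)={}^e(\Phi(g))$ for $e\in E_1$. Hence $\Sigma$ is the preimage of $\bar S$ for a reduced closed $K$-subscheme $S\subset p^{-1}(V)$.

We claim that $S\to V$ is bijective on $\bar K$-points. This means that each coset $\bar Hg\subset U$ meets $\Sigma$ in exactly one coset of $\bar H_1$. For $h\in\bar H^\circ$ we have $\Phi(hg)=\pi(h)^d\,\Phi(g)$. As $\bar T$ is divisible, $\bar Hg$ meets $\Sigma$, and we may assume that $g\in\Sigma$. Write an arbitrary $h\in\bar H$ as $h_1h_0$, with $h_1\in\bar H_1$ and $h_0\in\bar H^\circ$. By \eqref{frattini},
\[hg\in\Sigma\iff h_0g\in\Sigma\iff\pi(h_0)^d=1\iff h\in\bar H_1 .\]
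This proves the claim.

The generic fibre of $S\to V$ is thus finite and reduced. It is \'etale because the characteristic is $0$. After shrinking $V$, the morphism $S\to V$ is therefore finite \'etale, and it has degree $1$ by the claim. Its inverse is the section required in (b).
\end{proof}

\begin{rem}
If $\Gamma_L\subset E$ and the $L$-form of $\bar T$ is split, then $\varphi$ can be chosen over $L$. By \eqref{index}, the integer $d$ then divides $|\bar H^\f|\cdot[L:K]$.
\end{rem}

\section{Statement and proof of the main theorem}\label{sec main}

The theorem concerns the following class of properties, introduced in \cite[D\'ef.~5.1]{DLA} on a suggestion of Wittenberg.

\begin{defi}\label{defi good}
A property $P$ of $K$-varieties is \emph{good} if the following conditions hold whenever $X$ and $Y$ are birational to homogeneous spaces over $K$.
\begin{itemize}
\item[(i)] $P(X)\Leftrightarrow P(Y)$ when $X$ and $Y$ are stably birational.
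\item[(ii)] $P(X)\Rightarrow P(Y)$ when there is a morphism $X\to Y$ with a section.
\item[(iii)] $P(Y)\Rightarrow P(X)$ when there is a surjective morphism $X\to Y$ each fibre of which is homogeneous under a group $G$, with geometric stabilizer $\bar H$, where $G=G^\ssu$, the group $G^\sss$ is simply connected, and $\bar H=\bar H^\ssu$.
\end{itemize}
\end{defi}

\begin{thm}[{Demarche--Lucchini Arteche \cite[Th.~5.2]{DLA}}]\label{main thm}
Let $X$ be a homogeneous space of a connected linear group $G$ over a field $K$ of characteristic $0$, and let $\bar H$ be the stabilizer of a point $x\in X(\bar K)$. There exist an integer $n$, a homogeneous space $X'$ of $\SL_{n,K}$ and a point $x'\in X'(\bar K)$ such that:
\begin{itemize}
\item the stabilizer $\bar F$ of $x'$ is finite, and is an extension of $\bar H^\f$ by an abelian group;
\item $P(X')\Rightarrow P(X)$ for every good property $P$.
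\end{itemize}
Consequently, a good property that holds for all homogeneous spaces of the groups $\SL_{n,K}$ with finite stabilizers holds for all homogeneous spaces of connected linear $K$-groups.
\end{thm}

Theorem \ref{thm BM} follows from this and from the next proposition, which is one of the cases of \cite[Prop.~5.3]{DLA}. We include the standard argument for completeness. It plays no part in the proof of Theorem \ref{main thm}.

\begin{pro}
Over a number field $k$, property \eqref{BM} is good.
\end{pro}

\begin{proof}
(i) Let $U\subset X$ be a dense open subset. Then $U(k_\Omega)$ is dense in $X(k_\Omega)$ and $X(k_\Omega)^{\Br}$ is open, so $U(k_\Omega)^{\Br}$ is dense in $X(k_\Omega)^{\Br}$. Moreover, a $k$-point of $X$ that is close enough to a point of $U(k_v)$ lies in $U$. Hence \eqref{BM} holds for $U$ if and only if it holds for $X$. The same is true of $X\times\mathbb A^r$ and $X$, since they have the same unramified Brauer group and $\mathbb A^r$ satisfies weak approximation.

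(ii) Send a point of $Y(k_\Omega)^{\Br}$ to $X(k_\Omega)^{\Br}$ by the section, approximate its image by a $k$-point, and project back to $Y$.

(iii) We use a theorem of Borovoi \cite[Prop.~3.4]{Bor96}: a homogeneous space over $k$ of the kind described in (iii) has points at all finite places, and satisfies the Hasse principle and weak approximation. By (i) and generic smoothness, we may shrink $Y$ so that the morphism $f\colon X\to Y$ is smooth. Let $(x_v)\in X(k_\Omega)^{\Br}$. Let $\Omega_0$ be a finite set of places containing the infinite ones, and choose open neighbourhoods $U_v$ of $x_v$ for $v\in\Omega_0$. The sets $f(U_v)$ are open, so \eqref{BM} for $Y$ gives a point $y\in Y(k)$ lying in all of them. By Borovoi's theorem, the fibre $X_y$ has a $k$-point lying in all the $U_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $P$ be a good property. We construct homogeneous spaces and morphisms
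\[X\xleftarrow{\ p\ }X_1\xleftarrow{\ q\ }Y\xrightarrow{\ r\ }W\xrightarrow{\ s\ }X',\]
none of which depends on $P$, and show that $P$ passes along this chain from right to left.

\paragraph*{Step 0: Passage to a group $G_0$ with $G_0^\sss$ simply connected and $G_0^\tor$ quasi-trivial.}
Let $G^\scc\to G^\sss$ be the simply connected cover, and let $Z$ be the identity component of the centre of $G^\red$. Choose a finite extension $L/K$ splitting the torus $Z$. The torus $Q=R_{L/K}(Z_L)$ is quasi-trivial, and the norm $Q\to Z$ is surjective. The product map $G^\scc\times Q\to G^\red$ is then a surjective homomorphism with central kernel. Put
\[G_0=G\times_{G^\red}(G^\scc\times Q).\]
This is an extension of $G^\scc\times Q$ by $G^\uu$. So $G_0$ is connected, $G_0^\sss=G^\scc$ and $G_0^\tor=Q$. The projection $\nu\colon G_0\to G$ is surjective, and its kernel $C$ is central. Through $\nu$, the variety $X$ is a homogeneous space of $G_0$, in which $x$ has stabilizer $\bar H_0=\nu^{-1}(\bar H)$.

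\paragraph*{Step 1: Reduction to a homogeneous space $X_1$ of $G_0$ whose stabilizer has no toric part.}
By Proposition \ref{prop dict}(c), we have $X\simeq X_{E_0}$ for an admissible $E_0\subset G_0(\bar K)\rtimes\Gamma_K$ with kernel $\bar H_0$. Proposition \ref{prop norm} gives an admissible $E_1\subset E_0$ whose kernel $\bar H_1$ satisfies
\begin{equation}\label{H1}
\bar H_1^\circ=\bar H_0^\ssu\subset\bar G_0^\ssu\qquad\text{and}\qquad\bar H_0=\bar H_1\bar H_0^\circ .
\end{equation}
Put $X_1=X_{E_1}$. The morphism $p\colon X_1\to X$ has a section over a dense open subset $V$. Conditions (i) and (ii) give
\[P(X_1)\Rightarrow P(p^{-1}(V))\Rightarrow P(V)\Rightarrow P(X).\]

\paragraph*{Step 2: Reduction to a homogeneous space $X'$ of $\SL_{n,K}$ with stabilizer $\bar H_1^\f$.}
Take $\rho\colon E_1\to\SL_n(K)$ as in Lemma \ref{lem rep}. The values of $\rho$ are fixed by $\Gamma_K$, so the map
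\[E_1\to(G_0\times\SL_n)(\bar K)\rtimes\Gamma_K,\qquad a\sigma\mapsto\bigl(a,\rho(a\sigma)\bigr)\sigma,\]
is a homomorphism. Its image $E_2$ surjects onto $\Gamma_K$, and it is open because $\ker\rho$ contains some $\Gamma_L$. The kernel of $E_2$ is the graph
\[\bar H_2=\{(h,\rho(h)):\ h\in\bar H_1\},\]
which is closed because $\rho$ is constant on each component of $\bar H_1$. Thus $E_2$ is admissible. Put $Y=X_{E_2}$.

Let $\theta\colon G_0\to G_0^\tor=Q$ be the projection. We apply Corollary \ref{cor fibres} to the three surjections
\[G_0\longleftarrow G_0\times\SL_{n,K}\xrightarrow{\ \theta\times\mathrm{id}\ }Q\times\SL_{n,K}\longrightarrow\SL_{n,K}.\]
The image of $E_2$ under the left-hand arrow is $E_1$. Its successive images on the right define a homogeneous space $W$ of $Q\times\SL_{n,K}$ and a homogeneous space $X'$ of $\SL_{n,K}$. This gives the morphisms $q$, $r$ and $s$. Recall that $\bar H_1\cap\ker\rho=\bar H_1^\circ$, and that $\theta$ is trivial on $\bar H_1^\circ$ by \eqref{H1}.
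\begin{itemize}
\item The graph $\bar H_2$ meets $1\times\SL_n$ trivially. So $q\colon Y\to X_1$ is a torsor under $\SL_{n,K}$.
\item The graph $\bar H_2$ meets $\bar G_0^\ssu\times1$ in $\bar H_1^\circ\times 1$. So $r\colon Y\to W$ is surjective, and its fibres are homogeneous under $G_0^\ssu$ with geometric stabilizers isomorphic to $\bar H_1^\circ=\bar H_0^\ssu$. Since $G_0^\sss$ is simply connected, $r$ is as in (iii).
\item The group $\{(\theta(h),\rho(h)):\ h\in\bar H_1\}$ meets $\bar Q\times1$ trivially. So $s\colon W\to X'$ is a torsor under $Q$.
\end{itemize}
By Hilbert 90, condition (i) applies to $s$ and to $q$. Together with (iii) for $r$, this gives
\[P(X')\Rightarrow P(W)\Rightarrow P(Y)\Rightarrow P(X_1),\]
and hence $P(X')\Rightarrow P(X)$ by Step 1. The trivial coset $x'\in X'(\bar K)$ has the finite stabilizer $\bar F=\rho(\bar H_1)\simeq\bar H_1/\bar H_1^\circ$.

\paragraph*{Step 3: The group $\bar F$ is an extension of $\bar H^\f$ by an abelian group.}
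The homomorphism $\nu$ maps $\bar H_0$ onto $\bar H$, and therefore maps $\bar H_0^\circ$ onto $\bar H^\circ$. By \eqref{H1} it induces a surjection $\bar H_1\to\bar H^\f$, which factors through $\bar F$. The kernel of $\bar H_1\to\bar H^\f$ lies in $\nu^{-1}(\bar H^\circ)=\bar C\bar H_0^\circ$. As $\bar C$ is central, all commutators of this last group lie in $[\bar H_0^\circ,\bar H_0^\circ]\subset\bar H_0^\ssu=\bar H_1^\circ$. So the kernel of $\bar F\to\bar H^\f$ is abelian.
\end{proof}

\begin{rems}
\textbf{1.} If $G^\sss$ is simply connected and $G^\tor$ is quasi-trivial, for instance if $G=\SL_m$ or $\mathrm{GL}_m$, one may take $G_0=G$. By \eqref{frattini}, $\bar F$ is then a subgroup of $\bar H/\bar H^\ssu$, and is an extension of $\bar H^\f$ by $\bar H^\tor[d]$.

\textbf{2.} The complements stated at the end of \cite{DLA} can also be read off from the proof. Let $E\subset G(\bar K)\rtimes\Gamma_K$ be the admissible subgroup attached to $(X,x)$. The one attached to $(X',x')$ is isomorphic to $E_1/\bar H_1^\circ$. So $\nu$ extends $\bar F\to\bar H^\f$ to a surjection $E_1/\bar H_1^\circ\to E/\bar H^\circ$ of extensions of $\Gamma_K$.

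Suppose moreover that $x\in X(K)$, with stabilizer $H$. Since $G(K)$ is Zariski dense in $G$ \cite[Cor.~18.3]{Borel}, there is $g\in G(K)$ with $x\cdot g\in V$. This point lifts to $X_1(K)$ by the section, and then to a point $y\in Y(K)$ by Hilbert 90. Thus $s(r(y))$ is a $K$-point of $X'$. Its stabilizer is the group of components of the stabilizer of $y$, and this $K$-group maps onto $(g^{-1}Hg)^\f\simeq H^\f$ by a $K$-homomorphism with abelian kernel.
\end{rems}

\end{document}
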